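# WIGNER CRYSTALLIZATION IN THE LOWEST LANDAU LEVEL FOR $1/5\le\nu\le1/3$: RESULTS IN THE THERMODYNAMIC LIMIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study electrons in the lowest Landau level analytically, for arbitrarily large systems. For the bare Coulomb potential we prove that every state with a Laughlin–Jastrow factor, including every composite-fermion crystal, lies above the ground state by an extensive energy. At $\nu=1/3$, $1/5$ and all smaller Laughlin fractions we construct a state with triangular long-range order and lower Coulomb energy than Laughlin's. At every $\nu\le1/3$ we also construct pair potentials, pointwise arbitrarily close to $1/r$, for which all ground states of the infinite system have Bragg peaks. Whether the ground state for exactly $1/r$ is a crystal is not decided.

## I. INTRODUCTION

The competition between the Laughlin liquid [1] and the Wigner crystal has mostly been studied through trial energies. Hartree–Fock crystals [2], correlated crystals [3] and composite-fermion crystals [4–6] fall below the Laughlin states only for $\nu\lesssim1/6$. Above $1/5$, Archer, Park and Jain [6] found a composite-fermion crystal to be the best of their trial states for $0.207<\nu<0.218$.

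Kashurnikov, Prokof'ev, Svistunov and Tupitsyn [7] diagonalized a cluster of seven electrons. They concluded that a solid lies below the Laughlin state at $\nu=1/5$, and that a crystal is the ground state between $1/5$ and $1/3$. Later work attributes the first finding to the small size of the system [5,8]. Numerical extrapolations also show that liquids slightly better than Laughlin's exist [8,9].

Rigorous results for infinite systems include certified lower bounds on the energy [10] and crystallization of classical charges [11]. Neither addresses order in the quantum states at these fillings.

We prove three statements for $0<\nu\le1/3$. Call a wave function *hard-core* if it is divisible by $\prod_{i<j}(z_i-z_j)^3$. Examples are the Laughlin states, their quasihole states, and the crystals of [4–6] in which all electrons bind at least two vortices. Let $E_N$ be the Coulomb ground-state energy of $N$ electrons. Let $Z_6$ be the set of the six shortest reciprocal vectors of a triangular lattice with one electron per cell. Their length is $G=(4\pi\nu/\sqrt3)^{1/2}$.

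**(A)** *There is $\Delta(\nu)>0$ such that, for large $N$, every hard-core state has Coulomb energy at least $E_N+\Delta N$. A hard-core crystal of energy $O(N)$ can be transformed into a crystal with extensively lower energy and nearly the same Bragg amplitudes.*

**(B)** *Let $1/\nu\ge3$ be odd. There is $c>0$ such that, for large $N$, some state has Coulomb energy at least $cN$ below the Laughlin state, and density Fourier amplitudes at least $cN$ at all six vectors of $Z_6$.*

**(C)** *Let $Z$ be either $Z_6$ or the circle $|\mathbf k|=G$. Let $\eta>0$ and $\lambda>\lambda_c(\nu)$, with $\lambda_c$ defined in Eq. (15). There is a pair potential $V$ with*

$$
\Big|V(\mathbf r)-\frac1r\Big|\le\frac{\eta}{r},\qquad (1-\lambda)\frac{2\pi}{k}\le\hat V(\mathbf k)\le\frac{2\pi}{k},
\tag{1}
$$

*for which every ground state of the infinite system has a $\delta$-function in its structure factor on $Z$. Moreover:*

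- *$\lambda_c<1$ throughout $1/5\le\nu\le1/3$, and $\lambda_c(1/5)<0.2$.*
- *For the circle, $V$ is isotropic, and every Haldane pseudopotential is within a factor $1\pm\eta$ of its Coulomb value.*
- *For $Z_6$, the difference $V-1/r$ is integrable. If $\lambda$ is large enough ($\lambda\ge1/2$ suffices at $\nu=1/5$), there are peaks in non-collinear directions.*

Statement (B) extends the first conclusion of [7] from seven electrons to the thermodynamic limit, and from $1/5$ to $1/3$. Statement (A) improves on the best trial crystal of [6], taken in planar geometry. Statement (C) gives the long-range order asserted in the second conclusion of [7], over the whole interval, for potentials satisfying (1).

These results fall short of proving that the bare Coulomb ground state is a crystal. At $1/3$ and $1/5$ it is believed to be a liquid. The constants in (A) and (B) are not evaluated. The state in (B) is weakly modulated, and we expect it to be a Hall crystal [12] rather than an insulator. The potential in (C) has a weak oscillating tail chosen to favour order. Spin, disorder, layer thickness and Landau-level mixing are neglected.

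## II. HAMILTONIAN AND VARIATIONAL METHOD

Lengths are in units of $l_H$ and energies in units of $e^2/\epsilon l_H$. Points of the plane are identified with complex numbers. The lowest-Landau-level field satisfies

$$
\{\psi(r),\psi^\dagger(r')\}=P(r,r'),\qquad |P(r,r')|=\frac{1}{2\pi}e^{-|r-r'|^2/4}.
$$

In particular $\|\psi(r)\|=(2\pi)^{-1/2}$. We write $\rho=\psi^\dagger\psi$ and $\rho(f)=\int f\rho$.

The background $\rho_b$ has density $n=\nu/2\pi$ on a disc of radius $R_N=(2N/\nu)^{1/2}$. With $\delta\rho=\rho-\rho_b$, the Hamiltonian is

$$
H=\frac12\iint\frac{:\!\delta\rho(r)\,\delta\rho(r')\!:}{|r-r'|}.
\tag{2}
$$

It is bounded in each $N$-electron sector. Constants $c,C>0$ below do not depend on $N$ or on the normalized state $\Psi$.

**Local operators.** Call a family $O(x)$ *local* if it is a finite sum of normal-ordered terms

$$
\int\kappa(x;r_1,\dots,r_p)\,\psi^\dagger(r_1)\cdots\psi(r_p),
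$$

each with at least one annihilator. We require $|\kappa|\le k(r_1-x,\dots,r_p-x)$, where $k$ is independent of $N$ and has finite moments of all orders. Kernels containing $\delta$-functions are included, since $\psi=\int P\psi$.

The fields are bounded, so $\|O(x)\Psi\|\le\int t(x-r)\|\psi(r)\Psi\|\,d^2r$ with $t$ integrable. Young's inequality gives

$$
\int\|O(x)\Psi\|^2\,d^2x\le CN.
\tag{3}
$$

If $O(x)$ conserves the particle number, we call $Q=\int O(x)\,d^2x$ *quasi-local*. Applying the same estimate to the leftmost and rightmost fields gives $|\langle Q\rangle|\le CN$. The commutator of $Q$ with a number-conserving local family is again local, because each of its terms contains a contraction $P$.

**Commutators with $H$.** Although $H$ is not quasi-local, for quasi-local $Q,Q'$ and every state one has

$$
|\langle[Q,H]\rangle|\le CN,\qquad |\langle[Q',[Q,H]]\rangle|\le CN.
\tag{4}
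$$

To prove this, split $1/r=e^{-r}/r+V_L(r)$. Then

$$
H=H_S+\frac12\iint V_L(r-r')\,\delta\rho(r)\,\delta\rho(r')+\text{const},
\tag{5}
$$

where $H_S$ is quasi-local and the constant is $O(N)$. The transform $\hat V_L=2\pi[k^{-1}-(1+k^2)^{-1/2}]$ satisfies $0<k\hat V_L\le2\pi$.

The commutator $[O(x),\rho(f)]$ is linear in the values $f(w)$, with weights decaying rapidly in $w-x$. It vanishes for constant $f$. We may therefore replace $f(w)$ by

$$
f(w)-f(x)=\int_0^1(w-x)\cdot\nabla f\big(x+s(w-x)\big)\,ds.
$$

Integrating over $x$ gives $[Q,\rho(f)]=\int\nabla f\cdot\mathbf J$ with a local family $\mathbf J$. The commutator of $Q$ with the middle term of (5) is thus

$$
\frac12\iint\nabla V_L(r-r')\cdot\{\mathbf J(r),\delta\rho(r')\}.
$$

Convolution with $\nabla V_L$ is bounded on $L^2$. Equation (3) holds for $\mathbf J$, $\mathbf J^\dagger$ and $\delta\rho$, so the expectation is at most $CN$. Commuting with $Q'$ only replaces $\mathbf J$ or $\delta\rho$ by another local family. This proves (4).

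**Confinement.** Call $\Psi$ *confined* if the mean number of electrons beyond $2R_N$ is at most $N^{4/5}$. The Laughlin state is confined for large $N$, since it occupies only orbitals with angular momentum below $N/\nu$.

So is every state with $\langle H\rangle\le CN$. Indeed, the middle term of (5) then has expectation $O(N)$. Take a smooth $f(r/R_N)$ equal to $1$ on the disc and to $0$ beyond $2R_N$. Its Fourier transform satisfies $\int|\hat f|^2/\hat V_L=O(R_N)$. The Cauchy–Schwarz inequality gives $\langle\rho(1-f)\rangle=O(N^{3/4})$.

We also have $E_N\le CN$, as shown by the determinant of the orbitals $\lfloor j/\nu\rfloor$, $0\le j<N$.

**Pair operators.** Put $X=(r_1+r_2)/2$ and $u=r_1-r_2$. Let $\varphi_m(u)\propto u^me^{-|u|^2/8}$ be normalized, and let $c_x(X)=\pi^{-1}e^{X\bar x-|X|^2/2-|x|^2/2}$ be the reproducing kernel for the pair centre. For odd $m$ define

$$
B_m(x)=\frac1{\sqrt2}\iint\overline{c_x(X)\varphi_m(u)}\,\psi(r_2)\psi(r_1)
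=\frac1{\sqrt2}\int\overline{\varphi_m(u)}\,\psi\big(x-\tfrac u2\big)\psi\big(x+\tfrac u2\big)\,d^2u.
$$

The operator $A_m=\int B_m^\dagger B_m\,d^2x$ counts pairs of relative angular momentum $m$ [13]. The estimate leading to (3) gives

$$
\langle A_m\rangle\le C\|\varphi_m\|_1^2N\le C(m+1)N.
$$

A state is hard-core exactly when $B_1(x)\Psi=0$ for all $x$.

## III. RESULTS FOR THE LOW-ENERGY STATES

The multipole interaction of two distant pairs changes both of their relative angular momenta. It therefore scatters a hard-core state into the empty channel $m=1$. We use this matrix element to lower the energy.

**The first variation.** Let $\Psi$ be hard-core and confined, and put $\Gamma(x,y)=B_1(x)B_1(y)$. This operator contracts particles $1,2$ with one $m=1$ pair state and particles $3,4$ with another. Any term of $H$ that does not involve both pairs commutes with one of these contractions, which then annihilates $\Psi$. Hence

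$$
\Gamma(x,y)H\Psi=D(x,y)\Psi.
\tag{6}
$$

Here $D$ is obtained from $\Gamma$ by multiplying its four-particle wave function $c_x(X)\varphi_1(u)c_y(Y)\varphi_1(v)$ by

$$
W=\sum_{\pm,\pm}\big|X-Y\pm\tfrac u2\pm\tfrac v2\big|^{-1}.
$$

For the same reason, $\Gamma\rho(f)\Psi=0$ for every one-body operator $\rho(f)$.

For odd $m\ge3$ and $L\ge2$, define the anti-Hermitian quasi-local operator

$$
K_{m,L}=\iint_{1\le|x-y|\le2L}|x-y|^{4m-2}\,\big(\Gamma^\dagger D-D^\dagger\Gamma\big)\,d^2x\,d^2y.
\tag{7}
$$

It commutes with rotations. From $\Gamma\Psi=0$ and (6),

$$
\langle[K_{m,L},H]\rangle=-2I_{m,L},\qquad \langle[K_{m,L},\rho(f)]\rangle=0,
\tag{8}
$$

where

$$
I_{m,L}=\iint_{1\le|x-y|\le2L}|x-y|^{4m-2}\,\|D\Psi\|^2.
$$

It remains to find $m$ and $L$ for which $I_{m,L}$ is extensive.

**Some low channel is occupied.** Cover the disc of radius $2R_N$ by at most $N/4$ squares of a fixed side. A square holding $p$ electrons contains at least $p-1$ pairs. So the mean number of pairs closer than a fixed distance $d_0$ is at least $N/2$.

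This number equals $\sum_mp_m\langle A_m\rangle$, with $p_m\le(d_0^2/4)^{m+1}/(m+1)!$. Since $\langle A_m\rangle\le C(m+1)N$, there are $\alpha>0$ and an odd $m_*$, depending only on $\nu$, such that

$$
\langle A_m\rangle\ge\alpha N\quad\text{for some }m\le m_*.
\tag{9}
$$

**Multipole expansion.** Put $d=x-y$. Expand $W$ in $X-x$, $Y-y$, $u$, $v$ and their conjugates through total order $2m-2$.

By angular integration, a factor $u^a\bar u^{a'}$ turns $B_1$ into a multiple of $B_{1+a-a'}$. The result is zero unless this index is positive and odd. The only term of the expansion in which both pairs reach a channel $\ge m$ is therefore $u^{m-1}v^{m-1}$.

Because $m-1$ is even, the four contributions to its coefficient add. The coefficient is a nonzero multiple of $\partial_d^{\,2m-2}|d|^{-1}$. Thus

$$
D=\frac{\gamma_m e^{i\theta(d)}}{|d|^{2m-1}}\,B_m(x)B_m(y)+D'+D'',\qquad\gamma_m>0.
$$

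Each term of $D'$ contains a smeared $B_j$ with $j<m$. This factor can be moved to the right, since pair annihilators commute. For $|d|\ge1$, Young's inequality gives

$$
\int\|D'(x,x-d)\Psi\|^2\,d^2x\le C\sum_{j<m}\langle A_j\rangle.
$$

The kernel of the remainder $D''$ has $L^1$ norm at most $C|d|^{-2m}$. Where the expansion variables are much smaller than $|d|$, this is Taylor's theorem. Elsewhere the Gaussian factors are small and the singularities of $W$ are integrable. Hence

$$
\int\|D''(x,x-d)\Psi\|^2\,d^2x\le CN|d|^{-4m}.
$$

For the leading term put $q=B_m^\dagger B_m$. Then

$$
\|B_m(x)B_m(y)\Psi\|^2=\langle q(x)q(y)\rangle-\langle B_m^\dagger(x)[B_m(x),B_m^\dagger(y)]B_m(y)\rangle.
$$

The commutator decays as a Gaussian in $|d|$, so the last term integrates to $O(N)$. The region $|d|<1$ also contributes $O(N)$.

Cover the disc of radius $3R_N$ by $M\le CN/L^2$ squares of side $L$. By confinement, they carry all but $o(N)$ of $\langle A_m\rangle$. Keeping only $x,y$ in the same square, we obtain

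$$
\iint_{1\le|d|\le2L}\|B_m(x)B_m(y)\Psi\|^2
\ge\sum_\square\Big\langle\Big(\int_\square q\Big)^2\Big\rangle-CN
\ge\frac{(\langle A_m\rangle-o(N))^2}{M}-CN.
$$

The three estimates combine to give

$$
I_{m,L}\ge c_mL^2\frac{\langle A_m\rangle^2}{N}-C_mN\ln(2L)-C_mL^{4m}\sum_{j<m}\langle A_j\rangle-o(N).
\tag{10}
$$

Here $c_m$ and $C_m$ do not depend on $L$. At fixed $L$, the error $o(N)$ is uniform over confined states.

**Choice of the channel.** Set $\alpha_{m_*}=\alpha$ and proceed downwards in $m$. Given $\alpha_m$, choose first $L_m$ and then $0<\alpha_{m-2}\le\alpha_m$ so that

$$
c_mL_m^2\alpha_m^2\ge C_m\ln(2L_m)+3,\qquad mC_mL_m^{4m}\alpha_{m-2}\le1.
$$

Let $m$ be the smallest odd index with $\langle A_m\rangle\ge\alpha_mN$. It exists by (9), and $m\ge3$ because $\Psi$ is hard-core. Then (10) gives $I_{m,L_m}\ge N$ for large $N$.

Write $K=K_{m,L_m}$. It belongs to a finite list of operators that depends only on $\nu$.

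**Proof of (A).** Let $\Psi_\tau=e^{-\tau K}\Psi$. Equation (8) gives the first derivatives at $\tau=0$, and the estimates of Sec. II bound the second derivatives at every $\tau$. Therefore

$$
\langle H\rangle_\tau\le\langle H\rangle_0-2\tau N+C\tau^2N,\qquad
\big|\langle\rho(e^{i\mathbf k\cdot\mathbf r})\rangle_\tau-\langle\rho(e^{i\mathbf k\cdot\mathbf r})\rangle_0\big|\le C\tau^2N.
\tag{11}
$$

Taking $\tau=1/C$ shows that $\langle H\rangle_0\ge E_N+N/C$. A state that is not confined has energy above $E_N+N$ for large $N$, so the first part of (A) follows.

If $\Psi$ has Bragg amplitudes of order $N$, any sufficiently small fixed $\tau$ nearly preserves them and lowers the energy by at least $\tau N$. This proves the second part.

**Proof of (B).** Let $\Psi$ be the Laughlin state, and put

$$
\Phi=\sum_{\mathbf G\in Z_6}\rho(e^{i\mathbf G\cdot\mathbf r}),\qquad
\Psi_\tau=\exp\big\{-\tau\big(K-\varepsilon[A_1,\Phi]\big)\big\}\Psi,
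$$

with $0<\varepsilon\le1$. The generator is anti-Hermitian and quasi-local. Using (4), (8) and $A_1\Psi=0$, we find

$$
\begin{aligned}
\langle H\rangle_\tau&\le\langle H\rangle_0-(2-C\varepsilon)\tau N+C\tau^2N,\\
\langle\Phi\rangle_\tau&\ge\langle\Phi\rangle_0+2\varepsilon\tau\langle\Phi A_1\Phi\rangle_0-C\tau^2N.
\end{aligned}
\tag{12}
$$

We claim that $\langle\Phi A_1\Phi\rangle_0\ge cN$. Because $\Psi$ is hard-core, only the action of $\Phi$ on the pair counted by $A_1$ survives. On this pair, $\Phi$ acts as the projection of $\sum_{\mathbf G}e^{i\mathbf G\cdot X}\,2\cos(\mathbf G\cdot u/2)$. We obtain a double sum over $\mathbf G$ and $\mathbf G'$.

Since $\Psi$ has definite angular momentum, its relative-motion density matrix is diagonal in $m$. Each term with $\mathbf G=\mathbf G'$ thus equals

$$
e^{-G^2/4}\sum_j\big|\langle\varphi_j|2\cos(\mathbf G\cdot u/2)|\varphi_1\rangle\big|^2\langle A_j\rangle.
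$$

For odd $j$ the matrix element is a nonzero multiple of the Laguerre polynomial $L_1^{j-1}(G^2/4)=j-G^2/4$. This does not vanish, since $G^2/4<1$. By (9), these terms are at least $cN$.

A term with $\mathbf G\ne\mathbf G'$ is unchanged when both vectors are rotated by an angle $\vartheta$. Up to a constant factor it equals

$$
\int d^2X\oint d\vartheta\;e^{i(\mathbf G'-\mathbf G)_\vartheta\cdot X}\,h(X,\vartheta),
$$

where $h$ is the expectation of a product of two local pair operators at $X$. By (3), $h$ and its first two $\vartheta$-derivatives are bounded by a function $h_0(X)\le C$ with $\int h_0\le CN$. Stationary phase in $\vartheta$ bounds the term by $C\int h_0|X|^{-1/2}=O(N^{3/4})$. This proves the claim. The same argument gives $\langle\Phi\rangle_0=O(N^{3/4})$.

Choose $\varepsilon$ and then $\tau$ small in (12). The energy falls by $cN$, and $\langle\Phi\rangle_\tau\ge6cN$. The state $\Psi_\tau$ has sixfold rotational symmetry, so its six amplitudes are equal. This proves (B).

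A comparison with the Laughlin function therefore cannot, by itself, locate the liquid–solid transition. States with crystalline order win that comparison at every Laughlin fraction.

## IV. CRYSTAL GROUND STATES IN THE PSEUDOPOTENTIAL APPROACH

Reducing the first pseudopotential destroys the Laughlin liquid [14], but Ref. [7] found that the resulting state is not the ordinary Wigner crystal. We instead weaken the interaction at the Bragg wave number. Crystallization driven by a soft roton has been studied at the mean-field level in [15]. Obtaining true long-range order from a summable tail is an idea of Israel [16], who applied the Bishop–Phelps theorem to lattice systems. We give a direct argument.

**The infinite system.** Consider states $\omega$ of density $n$ that are invariant under magnetic translations. A crystal is represented by its average over translations. The projected structure factor [17] is the positive measure $\mu$ defined by

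$$
\langle\delta\rho(r)\,\delta\rho(0)\rangle=n\int e^{i\mathbf k\cdot\mathbf r}\,d\mu(\mathbf k),\qquad\delta\rho=\rho-n.
$$

Its total mass is $(1-\nu)/2\pi$. A density wave $n\rho_{\mathbf G}e^{i\mathbf G\cdot\mathbf r}$ contributes a $\delta$-function of weight $n|\rho_{\mathbf G}|^2$.

The pair correlation function $g$ and the energy per electron are given by

$$
n\,[g(r)-1]=\int e^{i\mathbf k\cdot\mathbf r}d\mu-\frac{e^{-r^2/2}}{2\pi},\qquad
e_V=\frac12\int\hat V\,d\mu-\frac1{4\pi}\int Ve^{-r^2/2}\,d^2r.
$$

Ground states are the minimizers of $e_V$. They exist for the potentials below, because the set of states is weak-$*$ compact and $e_V$ is lower semicontinuous. We write $e_C$ for the Coulomb energy.

**A lower bound.** We use an Onsager-type splitting, in the spirit of [18]. For the potential $e^{-s^2r^2}$, the inequality $g\ge0$ bounds the energy below by $-\nu/4s^2$. The inequality $\mu\ge0$ bounds it below by $-1/[2(1+2s^2)]$.

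Write $1/r=(2/\sqrt\pi)\int_0^\infty e^{-s^2r^2}ds$ and use the better bound at each $s$. This gives

$$
e_C\ge e_-(\nu)=-\frac{\arcsin\sqrt\nu+\sqrt{\nu(1-\nu)}}{\sqrt{2\pi}}.
\tag{13}
$$

Any sharper bound, such as those of [10], may replace (13) and would reduce $\lambda_c$.

**A trial crystal.** Take the Slater determinant of coherent states $|R\rangle$ on the triangular lattice [2]. Its density matrix $\gamma$ projects onto their span. Put

$$
\gamma_0=\sum_R|R\rangle\langle R|,\qquad \sigma^2=\sum_{R\ne0}e^{-R^2/2}.
$$

For $\nu\le1/3$ we have $\sigma^2<1.13\times10^{-4}$, and the Gram matrix is within $0.03$ of the identity in norm. Hence $\gamma\ge\gamma_0/2$.

The squared Hilbert–Schmidt norm of $\gamma-\gamma_0$ per site is $\sigma^2$. By Parseval's identity, the density amplitudes at reciprocal vectors $\mathbf Q$ are

$$
\rho_{\mathbf Q}=e^{-Q^2/2}+e^{-Q^2/4}\zeta_{\mathbf Q},\qquad \nu\sum_{\mathbf Q}|\zeta_{\mathbf Q}|^2=\sigma^2.
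\tag{14}
$$

On the first shell, symmetry gives $|\zeta_{\mathbf G}|\le\sigma/\sqrt{6\nu}<0.008$.

The energy is $e_{\rm tr}=h_1+h'-\epsilon_x$. Here $h_1=3\nu|\rho_{\mathbf G}|^2/G$ is the Hartree energy of the first shell, $h'=\frac\nu2\sum_{Q>G}|\rho_{\mathbf Q}|^2/Q$, and $\epsilon_x$ is the exchange energy.

The exchange energy is a positive quadratic form in the density matrix, so $\epsilon_x(\gamma)\ge2\epsilon_x(\gamma,\gamma_0)-\epsilon_x(\gamma_0)$. The bilinear form is $\epsilon_x(\gamma,\gamma_0)=\operatorname{tr}\gamma\mathcal K$, where $\mathcal K$ is the projection of the kernel $\langle r|0\rangle\langle0|r'\rangle/(2|r-r'|)$.

This operator is positive and rotation invariant, so $\mathcal K=\frac{\sqrt\pi}4|0\rangle\langle0|+\mathcal K'$ with $\mathcal K'\ge0$. Using $\gamma|0\rangle=|0\rangle$, $\langle0|\gamma_0|0\rangle=1+\sigma^2$ and $2\gamma\ge\gamma_0$, we obtain

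$$
\epsilon_x\ge\frac{\sqrt\pi}{4}(1-\sigma^2).
$$

We now define

$$
\lambda_c=\frac{e_{\rm tr}-e_-}{h_1}=1-\frac{\epsilon_x-h'-|e_-|}{h_1}.
\tag{15}
$$

Table I lists bounds that follow from these formulas. Throughout $1/5\le\nu\le1/3$ we have $\epsilon_x>0.443$, $h'<0.005$ and $|e_-|<0.434$. Hence $\lambda_c<1$ on that interval.

**The potential.** Fix a smooth nonincreasing function $F$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For large $R$ put

$$
F_R(\mathbf k)=F\big(R\operatorname{dist}(\mathbf k,Z)\big),\qquad b_R(\omega)=\frac12\int\frac{2\pi}{k}F_R\,d\mu.
$$

The functionals $b_R$ are continuous and uniformly bounded. As $R\to\infty$ they decrease to $b=(\pi/G)\mu(Z)$. For the trial crystal, $b\ge h_1$.

For a sequence $R_1<R_2<\dots\to\infty$, chosen below, set

$$
\hat V=\frac{2\pi}{k}\Big[1-\lambda\sum_{j\ge1}2^{-j}F_{R_j}\Big].
\tag{16}
$$

Up to a constant, its energy functional is $\mathcal E=e_C-\lambda\sum_j2^{-j}b_{R_j}$.

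Integration by parts bounds the inverse Fourier transform of $2\pi F_R/k$ by

$$
CR^{-2}(1+r/R)^{-3}\quad(Z=Z_6),\qquad Cr^{-1/2}(R+r)^{-1}\quad(\text{circle}).
$$

In both cases $r\,|V-1/r|\le C\lambda R_1^{-1/2}$, so (1) holds once $R_1$ is large. For $Z_6$ we also get $\int|V-1/r|\le C\lambda$. For the circle, each pseudopotential is an average of $V$ with a positive weight, so it obeys the same relative bound as $V$.

**Proof of long-range order.** Fix $\varepsilon>0$. Given $R_1,\dots,R_{j-1}$, define

$$
\mathcal E_j^R=e_C-\lambda\sum_{i<j}2^{-i}b_{R_i}-\lambda2^{1-j}b_R,\qquad M_j(R)=\inf_\omega\mathcal E_j^R.
$$

The function $M_j(R)$ is nondecreasing and bounded, so it has a limit $M_j(\infty)$. Choose $R_j$ so large that

$$
M_j(\infty)-M_j(R_j)\le\varepsilon\lambda4^{-j}.
\tag{17}
$$

We have $b_{R_i}\ge b_R$ whenever $R_i\le R$. The total weight of the remaining indices tends to zero as $R\to\infty$. So $\mathcal E\le\mathcal E_j^R+o(1)$ uniformly in the state, and

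$$
\min\mathcal E\le M_j(\infty).
$$

On the other hand, every state satisfies

$$
\mathcal E=\mathcal E_j^{R_j}+\lambda\sum_{i>j}2^{-i}(b_{R_j}-b_{R_i})\ge M_j(R_j)+\lambda2^{-j}(b_{R_j}-b_{R_{j+1}}).
$$

For a ground state, these two inequalities and (17) give $b_{R_j}-b_{R_{j+1}}\le\varepsilon2^{-j}$. Summing over $j$ yields $b\ge b_{R_1}-\varepsilon$.

Finally, comparison of the ground state with the trial crystal gives

$$
e_--\lambda b_{R_1}\le\mathcal E\le e_{\rm tr}-\lambda h_1.
$$

Every ground state therefore obeys

$$
\frac\pi G\,\mu(Z)\ge h_1\Big(1-\frac{\lambda_c}{\lambda}\Big)-\varepsilon.
\tag{18}
$$

For $\lambda>\lambda_c$ and small $\varepsilon$ the right side is positive. The ground state then retains almost the fraction $1-\lambda_c/\lambda$ of the trial crystal's first-shell Bragg weight.

**Exclusion of stripes.** Let $Z=Z_6$. We bound the weight that a single peak can carry.

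Let $n_s(r)$ be the occupation number of a squeezed coherent orbital centred at $r$. Its Fourier transform is $2\pi\rho_{\mathbf k}\exp[(k^2-sk_\parallel^2-k_\perp^2/s)/4]$, with $k_\parallel$ measured along $\mathbf G$. Since $0\le n_s\le1$, for every phase $\theta$,

$$
n_s(r)\big[\cos(\mathbf G\cdot\mathbf r+\theta)-\cos\pi\nu\big]\le\big[\cos(\mathbf G\cdot\mathbf r+\theta)-\cos\pi\nu\big]_+.
$$

Average this over a large disc. Such averages commute in the limit of infinite radius. The average of $n_s$ tends to $\nu$ in mean square, because finite energy requires $\mu(\{0\})=0$. The average of $n_se^{i\mathbf G\cdot\mathbf r}$ therefore has modulus at most $\pi^{-1}\sin\pi\nu$. Letting $s\to0$ gives

$$
\mu(\{\mathbf G\})\le n\,e^{-G^2/2}\Big(\frac{\sin\pi\nu}{\pi\nu}\Big)^2.
$$

A stripe state, or any mixture of stripe states, has $\mu(Z_6)$ at most twice this value. By (14) and (18), with $\varepsilon$ small, the ground states exceed that limit whenever

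$$
3\Big(1-\frac{\lambda_c}{\lambda}\Big)\big|e^{-G^2/4}+\zeta_{\mathbf G}\big|^2>\Big(\frac{\sin\pi\nu}{\pi\nu}\Big)^2.
\tag{19}
$$

As $\lambda\to\infty$, the left side tends to a limit above $1$ for $\nu\le0.28$. For $0.28\le\nu\le1/3$ the limit exceeds $0.86$, while the right side is below $0.77$. Thus (19) holds at every $\nu\le1/3$ for large $\lambda$. At $\nu=1/5$ and $\lambda=1/2$, the left side exceeds $0.88$ and the right side is below $0.876$.

Any two non-collinear vectors of $Z_6$ generate the reciprocal lattice of the triangular crystal with one electron per cell. This completes the proof of (C).

**TABLE I.** Bounds entering Eq. (15).

| $\nu$ | $-e_-\le$ | $h_1\le$ | $h'\le$ | $\epsilon_x\ge$ | $\lambda_c\le$ |
|---|---|---|---|---|---|
| 1/5 | 0.34455 | 0.1169 | 0.0045 | 0.4431 | 0.196 |
| 1/4 | 0.38164 | 0.0913 | 0.0017 | 0.4431 | 0.35 |
| 1/3 | 0.43361 | 0.0589 | 0.0004 | 0.4430 | 0.85 |
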